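\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Rst}{\mathrm{Rst}}
\newcommand{\Lev}{\mathcal{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof of the Bencs--T\'oth theorem on invariant random subgroups of branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bencs and T\'oth showed that an ergodic invariant random subgroup of a finitary regular branch group contains derived subgroups of rigid stabilizers everywhere outside its fixed point set. Zheng extended this to all countable weakly branch groups. We give a short, self-contained proof in the latter generality. It rests on one sum over disjoint events and one commutator identity, applied twice. It needs neither the orbit-closure analysis and finite approximations of the first proof, nor the conditional distributions and FC-groups of the second.
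\end{abstract}

\section{Introduction}\label{section:intro}

Let $\Gamma$ be a countable group. Its subgroups form a closed subset $\Sub_\Gamma$ of $\{0,1\}^\Gamma$. A random element $H$ of $\Sub_\Gamma$ is an \emph{invariant random subgroup} (IRS) if $\gamma^{-1}H\gamma$ has the same law as $H$ for all $\gamma\in\Gamma$. It is \emph{ergodic} if every conjugation invariant event has probability $0$ or $1$.

The name is due to Ab\'ert, Glasner and Vir\'ag \cite{AGV}, and a recurring question is which theorems on normal subgroups survive for IRS's. For a branch group acting on a rooted tree $T$, Grigorchuk \cite[Theorem 4]{Gri} found the derived subgroup of a rigid level stabilizer inside every nontrivial normal subgroup. An IRS $H$ can have a nonempty set $\Fix(H)$ of fixed points on the boundary $\partial T$, so an analogue can only hold away from this set. Such an analogue is the main theorem of Bencs and T\'oth \cite{BT}.

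To state it, let $C\subseteq\partial T$ be closed, and let $T_C$ be the subtree formed by the root and the rays in $C$. For $i\geq0$ let $D_i(C)$ be the set of rays whose last vertex in $T_C$ is on level $i$. For a set of rays $X$, write $\Lev_m(X)$ for the set of vertices of level $m$ that lie on a ray in $X$. Given integers $m_i>i$, the \emph{generalized rigid level stabilizer} is
\[
L\big(C,(m_i)\big)=\bigoplus_{i\geq0}\ \bigoplus_{w\in\Lev_{m_i}(D_i(C))}\Rst(w),
\]
where $\Rst(w)$ is the group of elements of $\Gamma$ supported below $w$. A prime denotes the derived subgroup. The remaining terms are recalled in Section \ref{section:preliminaries}.

\begin{theorem}[Bencs--T\'oth, Zheng]\label{theorem:main}
Let $H$ be an ergodic IRS of a countable weakly branch group $\Gamma\leq\Aut(T)$.
\begin{enumerate}
\item There is a closed set $C\subseteq\partial T$ such that $\Fix(H)$ has the law of $C^\gamma$, where $\gamma$ is a Haar random element of the closure $\overline\Gamma$.
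\item There are deterministic integers $m_i>i$ such that $L'\big(\Fix(H),(m_i)\big)\leq H$ almost surely.
\end{enumerate}
If $\Fix(H)$ is almost surely empty, it follows that for some $m$ the derived subgroup $\Rst'(\Lev_m)$ of the rigid stabilizer of level $m$ lies in $H$ almost surely.
\end{theorem}

For finitary regular branch groups this is \cite[Theorem 5]{BT}. We use one depth for all the trees that hang off $T_C$ at a given level, as in \cite[Section 4.2]{BT}. The introduction of that paper allows a separate depth for each tree, which is a weaker requirement. The extension to countable weakly branch groups is due to Zheng \cite[Corollary 1.5]{Zheng}. The contribution of the present paper is the proof.

Bencs and T\'oth first use random colorings of $T$ to show that the nontrivial orbit-closures of $H$ are clopen. They then exhaust $\Gamma$ by finite groups, pass to ergodic components there, and take commutators along cycles of length at least three. A further probabilistic argument produces elements with such cycles.

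Zheng treats groups of homeomorphisms and works with regular conditional distributions. Her proof rests on two almost sure statements about an open set $U$ that some element of $H$ moves off itself \cite[Proposition 3.1]{Zheng}. By the first, a finite index subgroup of the rigid stabilizer of $U$ is induced on $U$ by elements of $H$. By the second, this rigid stabilizer has a finite index subgroup $K$ for which $K/(K\cap H)$ is an FC-group, that is, has finite conjugacy classes.

Our observation is that a finite index statement is enough by itself. It forces every nontrivial orbit of $H$ on $\partial T$ to be infinite. So $H$ contains two elements that send a suitable vertex $v$ to two different new places. Applied to these two elements, the same statement gives two large subgroups of $H$ whose supports overlap only below $v$, and commutators finish the proof. We obtain the finite index statement by adding up the probabilities of disjoint events (Lemma \ref{lemma:index}).

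The individual ingredients have predecessors. Lemma \ref{lemma:index} is a variant of Zheng's first statement and of her subgroup index lemma \cite[Lemma 2.1]{ZhengNeretin}, and we take from her the idea of conjugating by elements supported on the displaced copy of $U$. Commutators of subgroups with finite index projections and partly overlapping supports occur in \cite[Proposition 4.6]{BT}. Le Boudec and Matte Bon \cite{LBMB} use related arguments for confined subgroups. The last step of Proposition \ref{proposition:local} is a form of the double commutator trick of Higman \cite{Higman} and Grigorchuk \cite{Gri}.

Section \ref{section:preliminaries} fixes notation and records two elementary facts on rigid stabilizers. The first part of Theorem \ref{theorem:main} is proved in Section \ref{section:fixed} and the second in Section \ref{section:main}. In Section \ref{section:corollaries} we recover the results of \cite{BT} on the finitary alternating group and on orbit-closures. Measurability is checked in the Appendix. None of the results cited above is used in the proofs.

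\section{Preliminaries}\label{section:preliminaries}

\subsection{Rooted trees and their boundaries}

Let $T$ be a locally finite rooted tree in which every vertex has a child, and let $\Lev_n$ be its $n$th level. We count a vertex among its own descendants. The boundary $\partial T$ is the compact space of rays starting at the root. The \emph{shadow} $\Sh(v)$ consists of the rays through $v$; shadows are clopen and form a base of the topology. Closed sets $C\subseteq\partial T$ carry the usual Borel structure, generated by the maps $C\mapsto\Lev_n(C)$.

Automorphisms act on the right, and we write $a^g=g^{-1}ag$ and $[a,b]=a^{-1}b^{-1}ab$. The group $\Aut(T)$ is compact in the topology of pointwise convergence. A subgroup $\Gamma$ and its closure $\overline\Gamma$ induce the same permutation group on each level.

\subsection{Weakly branch groups}

Let $\Gamma\leq\Aut(T)$. The \emph{rigid stabilizer} $\Rst(v)$ consists of the elements of $\Gamma$ that move only descendants of $v$. We have $\Rst(v)^g=\Rst(v^g)$ for $g\in\Gamma$, and $\Rst(w)\leq\Rst(v)$ if $w$ is a descendant of $v$. Rigid stabilizers of vertices with disjoint shadows commute and generate their direct sum. We put $\Rst(\Lev_n)=\bigoplus_{v\in\Lev_n}\Rst(v)$.

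In particular, if $v_0,v_1,v_2$ are distinct vertices on one level, then
\begin{equation}\label{eqn:commutator}
[ac_1,bc_2]=[a,b]\qquad\text{for }a,b\in\Rst(v_0),\ c_1\in\Rst(v_1),\ c_2\in\Rst(v_2),
\end{equation}
because $c_1$ and $c_2$ commute with $a$, with $b$ and with each other.

The group $\Gamma$ is \emph{weakly branch} if it is transitive on every level and no $\Rst(v)$ is trivial. It is \emph{branch} if, in addition, every $\Rst(\Lev_n)$ has finite index. Regular branch groups form a subclass of branch groups, and finitary groups are countable. So Theorem \ref{theorem:main} covers all the groups in \cite[Theorem 5]{BT}.

The next lemma is standard; compare its first step with \cite[Lemma 3.4]{BT}.

\begin{lemma}\label{lemma:orbits}
Let $\Gamma$ be weakly branch and let $N$ be a finite index subgroup of $\Rst(v)$. Then every $x\in\Sh(v)$ has an infinite $N$-orbit.
\end{lemma}

\begin{proof}
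We first show that $\Rst(u)$ moves $x$ for every vertex $u$ of $x$. Some $a\in\Rst(u)$ moves a descendant $y$ of $u$. Choose $\gamma\in\Gamma$ such that $y^\gamma$ lies on $x$. Both $y$ and $y^\gamma$ descend from $u$, so $\gamma$ fixes $u$. Hence $a^\gamma$ lies in $\Rst(u)$, and it moves $x$.

Suppose that the $N$-orbit of $x$ is finite. Then so is its $\Rst(v)$-orbit. Choose $u$ on $x$ below $v$ such that $\Sh(u)$ contains no other point of the latter orbit. As $\Rst(u)$ preserves both $\Sh(u)$ and this orbit, it fixes $x$, a contradiction.
\end{proof}

\section{Fixed points of IRS's}\label{section:fixed}

The law of $\Fix(H)$, identified in \cite[Lemmas 2.3 and 2.4]{BT}, can be read off one level at a time.

\begin{proof}[Proof of Theorem \ref{theorem:main}, part 1]
The map $H\mapsto\Lev_n(\Fix(H))$ is equivariant and takes finitely many values. By ergodicity its value lies almost surely in a single $\Gamma$-orbit $\Omega_n$ of subsets of $\Lev_n$, and by invariance it is uniform on $\Omega_n$. Choose a realization $C$ of $\Fix(H)$ with $\Lev_n(C)\in\Omega_n$ for all $n$.

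For Haar random $\gamma\in\overline\Gamma$, the set $\Lev_n(C^\gamma)=\Lev_n(C)^\gamma$ is also uniform on $\Omega_n$. For any closed set $X$, the set $\Lev_n(X)$ determines $\Lev_k(X)$ for $k\leq n$. Thus the laws of $\Fix(H)$ and $C^\gamma$ agree on an increasing sequence of finite algebras that generates the Borel structure, so they are equal.
\end{proof}

\section{IRS's in weakly branch groups}\label{section:main}

\subsection{An index bound}

This subsection does not involve the tree.

\begin{lemma}\label{lemma:index}
Let $H$ be an IRS of a countable group $\Gamma$. Let $A\leq\Gamma$ and $g\in\Gamma$ be such that $A$ and $A^g$ commute elementwise, and consider the subgroup
\[
P(H)=\{a\in A\mid ac\in H\text{ for some }c\in A^g\}.
\]
Then
\[
\E\Big(\mathbf 1_{\{g\in H\}}\cdot[A:P(H)]\Big)\leq1 .
\]
In particular, almost surely on the event $g\in H$, the index $[A:P(H)]$ is finite.
\end{lemma}

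\begin{proof}
Enumerate $A$, and let $R(H)$ consist of the first element of each coset $P(H)a$ in $A$. Conjugation by an element of $A^g$ fixes $A$ pointwise and preserves $A^g$. Applying it to $H$ therefore changes neither $P(H)$ nor $R(H)$.

For $a\in A$, conjugation by $a^g$ takes $g$ to
\[
g_a=(a^g)^{-1}\,g\,a^g=(a^g)^{-1}a\,g .
\]
So the invariance of $H$ gives
\begin{equation}\label{eqn:transport}
\P\big[g\in H,\ a\in R(H)\big]=\P\big[g_a\in H,\ a\in R(H)\big].
\end{equation}
As $a$ varies, the events on the right are pairwise disjoint. Indeed, if $g_a,g_b\in H$, then $H$ contains
\[
g_ag_b^{-1}=(a^g)^{-1}ab^{-1}b^g=ab^{-1}\cdot(a^{-1}b)^g .
\]
Hence $ab^{-1}\in P(H)$, which for $a,b\in R(H)$ means $a=b$. Now sum \eqref{eqn:transport} over $a\in A$. The left sides add up to the expectation in the statement, and the right sides to at most $1$.
\end{proof}

\subsection{Rigid stabilizers inside $H$}

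\begin{proposition}\label{proposition:local}
Let $H$ be an IRS of a countable weakly branch group $\Gamma$. Almost surely, every ray $x\notin\Fix(H)$ has a vertex $w$ with $\Rst'(w)\leq H$.
\end{proposition}

\begin{proof}
For a vertex $v$ and an element $g\in\Gamma$ that moves $v$, put
\[
P_{v,g}=\{a\in\Rst(v)\mid ac\in H\text{ for some }c\in\Rst(v^g)\}.
\]
There are countably many such pairs $(v,g)$. By Lemma \ref{lemma:index} with $A=\Rst(v)$, almost surely
\begin{equation}\label{eqn:finite_index}
[\Rst(v):P_{v,g}]<\infty\quad\text{for every $g\in H$ and every vertex $v$ moved by $g$.}
\end{equation}
The rest of the proof is deterministic. Fix $H$ satisfying \eqref{eqn:finite_index}, and let $x\notin\Fix(H)$.

Some $f\in H$ moves a vertex $u$ of $x$. Each element of $P_{u,f}$ agrees on $\Sh(u)$ with an element of $H$. So by \eqref{eqn:finite_index} and Lemma \ref{lemma:orbits} the $H$-orbit of $x$ is infinite.

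We can therefore choose $g,h\in H$ and a vertex $v$ of $x$ such that $v,v^g,v^h$ are distinct. By \eqref{eqn:finite_index}, the intersection $P_{v,g}\cap P_{v,h}$ contains a finite index normal subgroup $N$ of $\Rst(v)$. For $a,b\in N$ there are $c_1\in\Rst(v^g)$ and $c_2\in\Rst(v^h)$ with $ac_1,bc_2\in H$, and \eqref{eqn:commutator} gives $[a,b]\in H$. Thus $N'\leq H$.

The $N$-orbit of $x$ is infinite as well, by Lemma \ref{lemma:orbits}. Choose $s,t\in N$ and a vertex $w$ of $x$ below $v$ such that $w,w^s,w^t$ are distinct. Let $a,b\in\Rst(w)$. Since $N$ is normal in $\Rst(v)$, it contains $a(a^{-1})^s=(as^{-1}a^{-1})s$, and likewise $b(b^{-1})^t$. Applying \eqref{eqn:commutator} to $w,w^s,w^t$, we get
\[
[a,b]=\big[a(a^{-1})^s,\ b(b^{-1})^t\big]\in N'\leq H.\qedhere
\]
\end{proof}

\begin{remark}
The proof also applies in Zheng's setting. Let a countable group act faithfully by homeomorphisms on a second countable Hausdorff space. Assume that for every open set $U$ the group $\Rst(U)$ of elements that are trivial outside $U$ has no fixed point in $U$. Replace vertices by the members of a countable invariant base, and distinct vertices on one level by disjoint members. The assumption takes the place of the first paragraph in the proof of Lemma \ref{lemma:orbits}, and nothing else changes. Proposition \ref{proposition:local} then becomes \cite[Theorem 1.2(ii)]{Zheng}.
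\end{remark}

\subsection{Proof of the main theorem}

It remains to make the depth of $w$ uniform.

\begin{proof}[Proof of Theorem \ref{theorem:main}, part 2]
Fix $i\geq0$ and write $D=D_i(\Fix(H))$. This set is a union of shadows of vertices of $\Lev_{i+1}$, so it is compact, and it is disjoint from $\Fix(H)$. Let
\[
m_i(H)=\inf\{m>i\mid \Rst'(w)\leq H\text{ for all }w\in\Lev_m(D)\}.
\]
By Proposition \ref{proposition:local} and compactness, $D$ is almost surely covered by the shadows of finitely many vertices $w_j$ with $\Rst'(w_j)\leq H$. For large $m$ every vertex of $\Lev_m(D)$ descends from some $w_j$, so $m_i(H)$ is finite.

The function $H\mapsto m_i(H)$ is conjugation invariant. By ergodicity it is almost surely equal to a constant $m_i$. The derived subgroup of a direct sum is the direct sum of the derived subgroups, so $L'\big(\Fix(H),(m_i)\big)\leq H$ almost surely.

Finally, $D_0(\emptyset)=\partial T$, so $L\big(\emptyset,(m_i)\big)=\Rst(\Lev_{m_0})$. This gives the last assertion of the theorem.
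\end{proof}

\section{Corollaries}\label{section:corollaries}

\subsection{The finitary alternating group}

Let $T$ be the $d$-ary tree. The group $\Alt_f(T)$ consists of the automorphisms whose vertex permutations are all even, with only finitely many of them nontrivial. Together with the first part of Theorem \ref{theorem:main}, the following gives \cite[Theorems 1 and 2]{BT}.

\begin{corollary}
For $d\geq5$, an ergodic IRS $H$ of $\Alt_f(T)$ almost surely contains $L\big(\Fix(H),(m_i)\big)$ for a deterministic sequence $(m_i)$. If $\Fix(H)$ is almost surely empty, then $H$ contains a level stabilizer and is uniformly distributed on the conjugates of a finite index subgroup.
\end{corollary}

\begin{proof}
Each $\Rst(w)$ is generated by copies of the perfect group $A_d$, so $L'=L$ in Theorem \ref{theorem:main}. Moreover, $\Rst(\Lev_m)$ is the pointwise stabilizer of $\Lev_m$. It has finite index, so only finitely many subgroups contain it. An ergodic IRS with finitely many values is uniform on one conjugacy class.
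\end{proof}

\subsection{Orbit-closures in branch groups}

For regular branch groups the next statement is \cite[Theorem 4]{BT}, where it is a step towards the main theorem. Here it is a by-product of \eqref{eqn:finite_index}.

\begin{corollary}
Let $H$ be an IRS of a countable branch group $\Gamma$. Almost surely, the $H$-orbit of every ray $x\notin\Fix(H)$ has clopen closure.
\end{corollary}

\begin{proof}
Assume \eqref{eqn:finite_index}, and let $f\in H$ move the vertex $u\in\Lev_n$ of $x$. Let $Q$ be generated by $P_{u,f}$ and the groups $\Rst(v)$ with $v\in\Lev_n\setminus\{u\}$. Then $Q$ has finite index in $\Rst(\Lev_n)$, hence in $\Gamma$, and the orbits of $x$ satisfy $x^Q\subseteq x^H$.

The number of $Q$-orbits on $\Lev_m$ is nondecreasing in $m$ and at most $[\Gamma:Q]$, so it is constant from some level on. Let $w$ be the vertex of $x$ on that level. On every deeper level the descendants of $w$ lie in a single $Q$-orbit. Hence the closure of $x^H$ contains $\Sh(w)$, and therefore contains $\bigcup_{h\in H}\Sh(w^h)$. This finite union of shadows is clopen and contains $x^H$, so it equals the closure.
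\end{proof}

\section{Appendix}

\subsection*{Measurability}

In Lemma \ref{lemma:index}, the event $a\in P(H)$ is the union of the countably many events $ac\in H$ with $c\in A^g$. The event $a\in R(H)$ says that $ab^{-1}\notin P(H)$ for all $b$ preceding $a$. So both are Borel.

A subgroup $H$ fixes a vertex exactly when it avoids the countably many elements of $\Gamma$ that move it. By K\H{o}nig's lemma, a vertex $v\in\Lev_n$ belongs to $\Lev_n(\Fix(H))$ exactly when $H$ fixes a descendant of $v$ on every level $k\geq n$. Hence $H\mapsto\Fix(H)$ is Borel. Finally, $D_i(C)$ is determined by $\Lev_{i+1}(C)$, and $\Rst'(w)\leq H$ is a closed condition on $H$. So the functions $m_i(H)$ are Borel too.

\end{document}
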